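\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Positivication by monotone elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\BA}{\mathbf{BA}}
\newcommand{\DL}{\mathbf{DL}}
\newcommand{\Pow}{\mathsf{P}}
\newcommand{\Up}{\mathsf{P}'}
\newcommand{\W}{\mathsf{W}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\FBA}{\mathsf{F}_{\mathsf{BA}}}
\newcommand{\FDL}{\mathsf{F}_{\mathsf{DL}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\inj}{\mathit{in}}
\newcommand{\lang}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

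\begin{document}
\maketitle

\begin{abstract}
Dahlqvist and Kurz turn a boolean coalgebraic logic into a positive one by extending its syntax functor $L$ from boolean algebras to distributive lattices. Their central theorem says that boolean algebras are codense in distributive lattices, with a presentation by inserters. We give a short proof which needs neither Priestley duality nor the general theory of density. We define the extension of $L$ directly as a lattice of monotone elements. Its universal property is then the Yoneda lemma, and codensity is the case $L=\Id$, which is settled by choosing two ultrafilters. The same description gives the transfer of weak completeness from a boolean logic to its positive fragment.
\end{abstract}

\section{Introduction}

Removing negation from a modal logic takes more than deleting a connective. Already for Kripke's logic one must add a second modality and new axioms relating the two \cite{Dunn}. Coalgebraic logic allows this problem to be posed for many logics at once. A boolean coalgebraic logic consists of
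\[
L:\BA\to\BA,\qquad T:\Set\to\Set,\qquad \delta:L\Pow\Rightarrow\Pow T,
\]
where $\Pow$ is the contravariant powerset functor. The functor $L$ gives the syntax, $T$ the type of models, and $\delta$ the semantics. A positive logic consists of
\[
L':\DL\to\DL,\qquad T':\Pos\to\Pos,\qquad \delta':L'\Up\Rightarrow\Up T',
\]
where $\Up$ takes upsets, and $L'$ and $T'$ respect the order on morphisms.

Dahlqvist and Kurz \cite{DK} construct the second triple from the first. Their $L'$, the \emph{positivication} of $L$, is a $\Pos$-enriched right Kan extension along the inclusion $\W:\BA\to\DL$. Their central theorem is that $\W$ is codense and that certain inserters form a codensity presentation. Their main application is that weak completeness passes to $(L',\delta')$.

The argument of \cite{DK} first presents each lattice as an inserter, by dualising to a coinserter of Priestley spaces. It passes from there to codensity, and then obtains $L'$ from an extension theorem of Kelly \cite[Thm 5.30]{Kelly}. We go in the opposite direction. Let $\G A$ be the free boolean extension of a lattice $A$. We define $L'A$ as the set of elements of $L\G A$ that depend monotonically on $A$. This is the Kan extension by the ordinary Yoneda lemma, with no appeal to codensity. Codensity then says that the monotone elements of $\G A$ are the elements of $A$, and this takes a few lines.

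Section~\ref{sec:pos} contains the whole of this proof. It covers Proposition~9, Theorem~10 and Corollary~11 of \cite{DK}, in the numbering of the arXiv version. Section~\ref{sec:logic} derives the results on semantics and completeness, Theorems~19 and~21 of \cite{DK}. There we need $L$ only to be finitary, and weak completeness transfers whether or not $\delta$ is injective. No result of \cite{DK} is used.

\medskip\noindent
\textbf{Related work.} The statements we reprove, and the inserters in them, are due to \cite{DK}. That paper states codensity without a separate proof and does not carry out the final check in Priestley spaces; we know of no later proof. Balan, Kurz and Velebil \cite{BKV} introduced the functor $T'$ and the presentation of a poset as a coinserter of sets. They also identified the positive logic of $T$ with that of its monotone predicate liftings, an idea which Definition~\ref{def:mon} transposes to an arbitrary $L$. Lemma~\ref{lem:key} is the algebraic form of a classical fact, that a lattice consists of the clopen upsets of its dual space \cite{Priestley}. Its proof is the propositional case of the usual compactness argument for Lyndon's positivity theorem \cite{Lyndon}. That finitary functors on $\BA$ preserve injections is known from \cite[Lemma 6.14]{KP}, and Proposition~\ref{prop:bool} is the completeness theorem of \cite{Pattinson,KKP}. We include proofs of both. Our contribution is the direct construction of $L'$ and the shorter route that it opens.

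\section{A small toolkit}

\subsection{Lattices and boolean algebras}

All lattices are bounded and distributive, and sublattices and homomorphisms respect the bounds. We regard $\BA$ as a full subcategory of $\DL$ and usually leave $\W$ unwritten. The letter $B$ always denotes a boolean algebra, and $\two=\{0<1\}$. Homomorphisms are ordered pointwise. Each poset $\DL(B,C)$ is discrete, since $f(\neg b)\le g(\neg b)$ implies $g(b)\le f(b)$.

We use two textbook facts \cite{BD}.
\begin{description}
\item[(U)] \emph{Ultrafilters.} If $F\subseteq B$ is closed under finite meets and has no member below $x$, then some homomorphism $B\to\two$ is $1$ on $F$ and $0$ at $x$. Dually, if $I\subseteq B$ is closed under finite joins and has no member above $x$, then some homomorphism is $0$ on $I$ and $1$ at $x$.
\item[(G)] \emph{Free boolean extensions.} Every lattice $A$ is a sublattice of a boolean algebra $\G A$ which it generates, such that each $f:A\to B$ extends uniquely to $\bar f:\G A\to B$.
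\end{description}
We write $e:A\to\G A$ for the inclusion, put $\G h=\overline{e\circ h}$, and take $\G B=B$.

The lattice $\two\bullet A$ is the coproduct $A+A$ modulo the relations $\inj_1(a)\le\inj_2(a)$. Thus the pairs $f\le g:A\to C$ correspond bijectively to the homomorphisms $h:\two\bullet A\to C$, by $f=h\circ\inj_1$ and $g=h\circ\inj_2$.

\subsection{Kan extensions and codensity}

Only definitions are needed from enriched category theory \cite{Kelly}. A functor is \emph{locally monotone} if it preserves the order on morphisms. The \emph{inserter} of $f,g:A\to C$ in $\DL$ is the sublattice $\{x\mid f(x)\le g(x)\}$. A \emph{coinserter} of $d_0,d_1:X\to Y$ in $\Pos$ is a universal monotone map $c$ with $c\circ d_0\le c\circ d_1$. It is obtained by adding the inequalities $d_0(x)\le d_1(x)$ to $Y$ and passing to the poset they generate.

A \emph{positivication} of $L:\BA\to\BA$ is an enriched right Kan extension of $\W L$ along $\W$. This means a locally monotone $L':\DL\to\DL$ with a natural $\beta:L'\W\Rightarrow\W L$ such that, for all lattices $A$ and $C$, the map
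\begin{equation}\label{eq:kan}
\DL(C,L'A)\longrightarrow \mathrm{Nat}\big(\DL(A,\W-),\,\DL(C,\W L-)\big),
\qquad u\longmapsto(f\mapsto\beta\circ L'f\circ u)
\end{equation}
is an order isomorphism. Here $\mathrm{Nat}$ is the poset of natural families of \emph{monotone} maps. The familiar universal property, for a locally monotone $H$ and $\alpha:H\W\Rightarrow\W L$, follows by taking $C=HA$ and the family $f\mapsto\alpha\circ Hf$.

The functor $\W$ is \emph{codense} if $\Id_{\DL}$, with $\beta=\id$, is a positivication of $\Id_{\BA}$. A family of inserters is a \emph{codensity presentation} if $\DL$ is the closure of $\BA$ under them and each $\DL(-,B)$ turns them into coinserters. This is dual to the notion in \cite[Thm 5.19]{Kelly}.

\section{Positivication}\label{sec:pos}

Let $L:\BA\to\BA$ be any functor.

\begin{definition}\label{def:mon}
An element $x\in L\G A$ is \emph{monotone} if $L\bar f(x)\le L\bar g(x)$ for every boolean algebra $B$ and all $f\le g:A\to B$. The monotone elements form a sublattice, which we call $L'A$.
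\end{definition}

In normal modal logic, for instance, $\Box a$ and $\neg\Box\neg a$ are monotone for every $a\in A$.

\begin{proposition}\label{prop:kan}
$L'$ is a positivication of $L$, with $L'\W=\W L$ and $\beta=\id$. Moreover, $L'A$ is the inserter of
\begin{equation}\label{eq:Lins}
L\G\,\inj_1,\ L\G\,\inj_2:\ L\G A\rightrightarrows L\G(\two\bullet A).
\end{equation}
\end{proposition}

\begin{proof}
For $h:A\to A'$ we have $\bar f\circ\G h=\overline{f\circ h}$, so $L\G h$ restricts to a map $L'h:L'A\to L'A'$. If $h\le k$, then $L'h\le L'k$ by the definition of monotone elements with $B=\G A'$. In particular, a monotone $x$ satisfies $L\G\,\inj_1(x)\le L\G\,\inj_2(x)$. The converse holds because every pair $f\le g$ factors through $\inj_1\le\inj_2$. Since $\DL(B,-)$ takes discrete values, $L'B=LB$. For $f:A\to B$, the map $L'f$ is the restriction of $L\bar f$.

It remains to check \eqref{eq:kan}. As a set-valued functor, $\DL(A,\W-)$ is represented by $\G A$. By the Yoneda lemma, each natural family of \emph{functions} $\tau_B:\DL(A,B)\to\DL(C,LB)$ has the form
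\[
\tau_B(f)=L\bar f\circ u\qquad\text{for a unique } u:C\to L\G A,\text{ namely } u=\tau_{\G A}(e).
\]
These functions are all monotone exactly when every $u(c)$ is a monotone element, that is, when $u$ lands in $L'A$. So \eqref{eq:kan} is a bijection, and the displayed formulas show that it and its inverse preserve the order.
\end{proof}

We now take $L=\Id$.

\begin{lemma}\label{lem:key}
The monotone elements of $\G A$ are exactly the elements of $A$.
\end{lemma}

\begin{proof}
Elements of $A$ are clearly monotone. Let $x\in\G A\setminus A$, and apply (U) twice.

The set $F=\{a\in A\mid x\le a\}$ is closed under finite meets. It has no member below $x$, since $x\notin A$. Choose $q:\G A\to\two$ which is $1$ on $F$ and $0$ at $x$.

The set $I=\{a\in A\mid q(a)=0\}$ is closed under finite joins. It has no member above $x$, since it is disjoint from $F$. Choose $p:\G A\to\two$ which is $0$ on $I$ and $1$ at $x$.

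Then $p\le q$ on $A$ but $p(x)>q(x)$, so $x$ is not monotone.
\end{proof}

\begin{theorem}[\cite{DK}]\label{thm:main}
The inclusion $\W:\BA\to\DL$ is codense. For every lattice $A$, the diagram
\begin{equation}\label{eq:ins}
A\xrightarrow{\ e\ }\G A\ \underset{\G\,\inj_1}{\overset{\G\,\inj_2}{\rightrightarrows}}\ \G(\two\bullet A)
\end{equation}
is an inserter, and these inserters form a codensity presentation.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:key}, $\Id'=\Id$. The first two claims are therefore Proposition~\ref{prop:kan} for $L=\Id$. In particular, every lattice is an inserter of boolean algebras.

Let $Q$ be the poset $\DL(A,B)$ and $|Q|$ its underlying set. By the universal properties of $\G$ and $\two\bullet A$, the functor $\DL(-,B)$ sends \eqref{eq:ins} to
\[
\{(f,g)\mid f\le g\text{ in }Q\}\rightrightarrows|Q|\longrightarrow Q.
\]
The first two posets are discrete, the parallel maps are the projections, and the last map is the identity on elements. Adding the inequalities $f\le g$ to $|Q|$ gives back $Q$, so this is a coinserter.
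\end{proof}

\begin{corollary}[\cite{DK}]
A locally monotone $H:\DL\to\DL$ is a positivication iff it preserves boolean algebras and the inserters \eqref{eq:ins}.
\end{corollary}

\begin{proof}
The functor $L'$ preserves boolean algebras and sends \eqref{eq:ins} to the inserter of \eqref{eq:Lins}. Conversely, suppose that $H$ preserves both, and let $L$ be its restriction to $\BA$. Then $He:HA\to L\G A$ is an isomorphism onto the inserter $L'A$ of \eqref{eq:Lins}. It is natural in $A$ because $e$ is.
\end{proof}

\section{Positive coalgebraic logic}\label{sec:logic}

\subsection{Semantics}

Let $(L,\delta)$ be a boolean logic for $T$. For a poset $X$, let $\pi_0,\pi_1:\{(x,y)\mid x\le y\}\to|X|$ be the projections. The \emph{posetification} $T'X$ is the coinserter of $T\pi_0$ and $T\pi_1$ \cite{BKV}. We may thus identify
\[
\Up T'X=\{U\subseteq T|X|\ \mid\ \Pow T\pi_0(U)\subseteq\Pow T\pi_1(U)\}.
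\]
For discrete $X$ we have $T'X=TX$. Let $j:\Up X\to\Pow|X|$ be the inclusion, and put
\begin{equation}\label{eq:delta}
\delta'_X=\delta_{|X|}\circ L'j .
\end{equation}

\begin{proposition}\label{prop:delta}
Formula \eqref{eq:delta} defines a natural transformation $\delta':L'\Up\Rightarrow\Up T'$ which equals $\delta$ on discrete posets. That is, $(L',\delta')$ is a positive fragment of $(L,\delta)$.
\end{proposition}

\begin{proof}
By naturality of $\delta$, we have $\Pow T\pi_i\circ\delta'_X=\delta\circ L'(\Pow\pi_i\circ j)$. Since $\Pow\pi_0\circ j\le\Pow\pi_1\circ j$ and $L'$ is locally monotone, $\delta'_X$ lands in $\Up T'X$. It is natural because $\delta$ and $j$ are, and $j=\id$ when $X$ is discrete.
\end{proof}

This is the $\delta'$ of \cite{DK}, since \eqref{eq:delta} is the commuting square that defines it there.

From now on $L$ is \emph{finitary}, meaning that it preserves filtered colimits. This includes the strongly finitary functors of \cite{DK}. Then $L'$ is finitary too, by \eqref{eq:Lins}: the left adjoints $\G$ and $\two\bullet-$ preserve filtered colimits, and any inequality in a filtered colimit already holds at some stage.

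Fix a set $V$ of variables, with free algebras $\FDL V\subseteq\G\FDL V=\FBA V$. Put
\[
N=L(-)+\FBA V\quad\text{on }\BA,\qquad M=L'(-)+\FDL V\quad\text{on }\DL.
\]
The sign $+$ is unambiguous: a lattice coproduct of boolean algebras is generated by complemented elements, and so is boolean. The algebras of formulas $\lang$ and $\lang'$ are the initial algebras of $N$ and $M$, that is, the colimits of the chains $N^n\two$ and $M^n\two$.

A \emph{model} is a coalgebra $\gamma:X\to TX$ with a valuation $v:\FBA V\to\Pow X$. It interprets formulas by the maps $h_n:N^n\two\to\Pow X$, where $h_0$ is unique and
\[
h_{n+1}=[\Pow\gamma\circ\delta_X\circ Lh_n,\ v].
\]
Positive models and their interpretations $h'_n:M^n\two\to\Up X$ are defined in the same way. A logic is \emph{weakly complete} if, whenever $\phi\nleq\psi$, some model has a point that satisfies $\phi$ but not $\psi$.

\subsection{Completeness}

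We only have to keep track of injective homomorphisms. Recall that these reflect the order.

\begin{lemma}\label{lem:inj}
$L'$ preserves injections, and hence so does $L$.
\end{lemma}

\begin{proof}
Let $m:A\to A'$ be injective. Each element of $\G A$ is a finite join of elements $a\wedge\neg b$ with $a,b\in A$. If $\G m$ sends $a\wedge\neg b$ to $0$, then $m(a)\le m(b)$, so $a\wedge\neg b=0$. Hence $\G m$ is injective.

Any $x\in L\G A$ comes from $LB_0$ for a finite subalgebra $B_0\subseteq\G A$. The injection $B_0\to\G A'$ has a retraction: for each of the $k$ atoms of $B_0$, choose a homomorphism $\G A'\to\two$ that is $1$ on its image, and combine these into $\G A'\to\two^k\cong B_0$. So $LB_0\to L\G A'$ is injective, and $L\G m(x)=0$ forces $x=0$. Thus $L\G m$ is injective, as is its restriction $L'm$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $f:A\to\Pow X$ and $g:A'\to\Pow Y$ are injective, so is the induced map $A+A'\to\Pow(X\times Y)$. Consequently, a coproduct of two injections is injective.
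\end{lemma}

\begin{proof}
Each element of $A+A'$ is a finite join of elements $a\wedge a'$, and also a finite meet of elements $b\vee b'$. If $f(a)\times g(a')\subseteq(f(b)\times Y)\cup(X\times g(b'))$, then $f(a)\subseteq f(b)$ or $g(a')\subseteq g(b')$. In either case $a\wedge a'\le b\vee b'$, so the induced map reflects the order. For the second claim, embed the two codomains in powersets, by (G) and (U), and apply the first claim to the composites.
\end{proof}

The next result is the classical boolean completeness theorem. We recall its proof so that the treatment of variables is explicit.

\begin{proposition}[\cite{Pattinson,KKP}]\label{prop:bool}
If $\delta$ is componentwise injective, then $(L,\delta)$ is weakly complete.
\end{proposition}

\begin{proof}
Let $SX=TX\times\two^V$. Applied to $\delta_X$ and $\FBA V\to\Pow(\two^V)$, Lemma~\ref{lem:sum} gives a natural injection $\theta:N\Pow\Rightarrow\Pow S$. A model amounts to a map $c:X\to SX$, and $h_{k+1}=\Pow c\circ\theta\circ Nh_k$. Define $r_k:N^k\two\to\Pow S^k1$ by $r_0:\two\cong\Pow1$ and $r_{k+1}=\theta\circ Nr_k$. These maps are injective by the two lemmas.

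Let $\phi\nleq\psi$ in $\lang$, both represented in $N^n\two$. If $S1$ were empty, then $N\two$, and hence $\lang$, would have only one element. So choose $s:1\to S1$, and take the model $c=S^ns$ on $S^n1$. For $k\le n$, let $!_k$ be the unique map $S^{n-k}1\to1$. Then $h_k=\Pow S^k!_k\circ r_k$. This is clear for $k=0$, and for $k<n$ induction and the naturality of $\theta$ give
\[
h_{k+1}=\Pow(S^{k+1}!_k\circ S^ns)\circ r_{k+1}=\Pow S^{k+1}!_{k+1}\circ r_{k+1}.
\]
So $h_n=r_n$ is injective, and $h_n(\phi)\nsubseteq h_n(\psi)$.
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $(L,\delta)$ be a boolean logic with $L$ finitary.
\begin{enumerate}
\item If $(L,\delta)$ is weakly complete, then so is $(L',\delta')$, even for discretely ordered models.
\item If $\delta$ is componentwise injective, then so is $\delta'$, and $(L',\delta')$ is weakly complete.
\end{enumerate}
\end{theorem}

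\begin{proof}
(1) Let $i:\FDL V\to\FBA V$ be the inclusion. Define $t_n:M^n\two\to N^n\two$ by $t_0=\id$ and $t_{n+1}=L't_n+i$. By induction, these maps commute with the two chains and, by the two lemmas, are injective. So their colimit $t:\lang'\to\lang$ is injective.

If $\phi\nleq\psi$ in $\lang'$, then $t(\phi)\nleq t(\psi)$, and some boolean model $(\gamma,v)$ witnesses this. Give its carrier the discrete order, so that $(\gamma,v\circ i)$ is a positive model. As $\delta'=\delta$ on discrete posets, induction gives $h'_n=h_n\circ t_n$. Hence the same point satisfies $\phi$ but not $\psi$.

(2) By Lemma~\ref{lem:inj}, $\delta'_X=\delta_{|X|}\circ L'j$ is a composite of injections. Weak completeness follows from Proposition~\ref{prop:bool} and (1).
\end{proof}

Part (2) contains Theorem~21 of \cite{DK}. The proof given there uses that $L'$ preserves an inserter presenting $\Up X$. Here the injectivity of $L'j$ is enough.

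\section{Conclusion}

The positivication of $L$ is the lattice of monotone elements of $L\G A$. With this as the definition, its universal property and its semantics are formal, and the whole content of codensity is Lemma~\ref{lem:key}. The description also shows that the positive formulas embed in the boolean ones, which is why completeness transfers. It does not provide generators and relations for $L'A$, and finding these for a given logic remains a separate task.

\begin{thebibliography}{99}

\bibitem{BKV} A.~Balan, A.~Kurz and J.~Velebil. Positive fragments of coalgebraic logics. \emph{Logical Methods in Computer Science} 11(3:18):1--51, 2015.

\bibitem{BD} R.~Balbes and P.~Dwinger. \emph{Distributive Lattices}. University of Missouri Press, 1974.

\bibitem{DK} F.~Dahlqvist and A.~Kurz. The positivication of coalgebraic logics. In \emph{CALCO 2017}, LIPIcs 72, 9:1--9:15, 2017. arXiv:1812.07288.

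\bibitem{Dunn} J.~M.~Dunn. Positive modal logic. \emph{Studia Logica} 55(2):301--317, 1995.

\bibitem{Kelly} G.~M.~Kelly. \emph{Basic Concepts of Enriched Category Theory}. Cambridge University Press, 1982.

\bibitem{KKP} C.~Kupke, A.~Kurz and D.~Pattinson. Algebraic semantics for coalgebraic logics. \emph{Electronic Notes in Theoretical Computer Science} 106:219--241, 2004.

\bibitem{KP} A.~Kurz and D.~Petri\c{s}an. Presenting functors on many-sorted varieties and applications. \emph{Information and Computation} 208(12):1421--1446, 2010.

\bibitem{Lyndon} R.~C.~Lyndon. Properties preserved under homomorphism. \emph{Pacific Journal of Mathematics} 9:143--154, 1959.

\bibitem{Pattinson} D.~Pattinson. Coalgebraic modal logic: soundness, completeness and decidability of local consequence. \emph{Theoretical Computer Science} 309:177--193, 2003.

\bibitem{Priestley} H.~A.~Priestley. Representation of distributive lattices by means of ordered Stone spaces. \emph{Bulletin of the London Mathematical Society} 2(2):186--190, 1970.

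\end{thebibliography}

\end{document}
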